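\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\operatorname{opt}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oish}{\widetilde{O}}

\title{Linear-Size Sparsifiers for Load Balancing\\ via Information Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Load balancing asks us to assign each of $n$ clients to a neighboring server in a bipartite graph so that the busiest server receives as few clients as possible. A \emph{load-balancing sparsifier} is a subgraph that approximately preserves the optimal load of every set of clients. We prove two results.
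\begin{itemize}
\item Every instance has an $O(n^{17/54})$-approximate sparsifier with $O(n)$ edges. The best previous bound, due to Hoppenworth, Mahabadi, and Tarnawski (2026), was an $\Oish(n^{15/46})$-approximation with $O(n\log^3 n)$ edges. The exponent thus drops from $\frac13-\frac1{138}$ to $\frac13-\frac1{54}$, and the size becomes linear. The same approximation follows for one-way protocols with $O(n\log n)$ bits.
\item Hard instances built in rounds from linear maps cannot raise the known $n^{1/4-o(1)}$ lower bound for sparsifiers of near-linear size. For an even number of rounds, the construction of Hoppenworth, Mahabadi, and Tarnawski is exactly optimal in this class.
\end{itemize}
Our sparsifier is greedy. We turn a long run of the greedy procedure into a family of random variables, and then rule out that family with entropy inequalities. One of these inequalities comes from the copy technique of Zhang and Yeung.
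\end{abstract}

\section{Introduction}

When each job in a system can run on only some of the machines, a basic task is to place the jobs so that no machine is overloaded.

\begin{definition}[Load balancing]
An \emph{assignment graph} is a bipartite graph $G=(C\cup S,E)$ on \emph{clients} $C$ and \emph{servers} $S$ in which no client is isolated. An \emph{assignment} sends each client to one of its neighbors. The \emph{load} of a server is the number of clients sent to it, and $\opt(G)$ is the least possible value of the largest load.
\end{definition}

We write $n=|C|$ throughout. The graph may have far more than $n$ edges, and a party with limited memory or bandwidth has to discard most of them. It may have to do so before learning which clients will need its edges. The following definition captures what it should keep.

\begin{definition}[Load-balancing sparsifier \cite{KR,ABLLW}]
A subgraph $H$ of an assignment graph $G$ is an \emph{$\alpha$-load-balancing sparsifier} ($\alpha$-LBS) if
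\[
\opt(H[Y\cup S])\le \alpha\cdot\opt(G[Y\cup S])\qquad\text{for all }Y\subseteq C.
\]
\end{definition}

The central question is how small $\alpha$ can be when $H$ has $\Oish(n)$ edges. Konrad and Ros\'en gave the first upper bound. Assadi, Bernstein, Langley, Lau, and Wang showed that a polynomial loss is unavoidable.

\begin{theorem}[\cite{KR}]
Every assignment graph has an $O(n^{1/3})$-LBS with at most $2n$ edges.
\end{theorem}

\begin{theorem}[\cite{ABLLW}]
For every small $\varepsilon>0$, there are assignment graphs in which every $O(n^{1/4-\varepsilon})$-LBS has $n^{1+\Omega(\varepsilon^2)}$ edges.
\end{theorem}

Hoppenworth, Mahabadi, and Tarnawski recently showed that the true exponent is less than $1/3$. Their analysis reaches $15/46\approx0.3261$.

\begin{theorem}[\cite{HMT}]\label{thm:HMT}
Every assignment graph has an $\Oish(n^{15/46})$-LBS with $O(n\log^3n)$ edges.
\end{theorem}

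Our main result improves both parameters of Theorem~\ref{thm:HMT}.

\begin{theorem}\label{thm:main}
Every assignment graph with $n$ clients has an $O(n^{17/54})$-load-balancing sparsifier with $O(n)$ edges.
\end{theorem}

Here $17/54\approx0.3148$. The saving over $1/3$ is $1/54$, compared with $1/138$ in Theorem~\ref{thm:HMT}. The size is optimal up to a constant, because every client must keep an edge. To our knowledge, nothing better than $O(n^{1/3})$ was previously known at linear size. The hidden constants come from Ramsey's theorem and are very large, and we make no claim about running time.

Sparsifiers give one-way communication protocols (Definition~\ref{def:comm}) by a reduction from \cite{KR}.

\begin{corollary}\label{cor:comm}
Load balancing has a deterministic one-way protocol that sends $O(n\log n)$ bits and achieves approximation $O(n^{17/54})$.
\end{corollary}

\paragraph{Is the right exponent $1/4$?}
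It is conjectured in \cite{HMT} that an $O(n^{1/4})$-LBS with $O(n\log n)$ edges always exists. We do not settle this conjecture. We do show that the existing lower-bound method cannot produce a larger exponent.

The lower bounds of \cite{ABLLW,HMT} come from graphs called \emph{matching contractors} (Definition~\ref{def:mc}). In both papers the clients are vectors, and each of $t$ rounds gives every client one edge, determined by a linear map. We call such contractors \emph{linear}. Definition~\ref{def:linear} makes this precise and allows any finite abelian group.

\begin{theorem}\label{thm:linear}
Every linear $\alpha$-matching-contractor with $n$ clients and $t\ge2$ rounds satisfies
\[
\alpha\le\frac1{t-1}\,n^{\frac14+\frac1{4(t-1)}}.
\]
\end{theorem}

For even $t$, the construction in \cite[Section~6]{HMT} meets this bound with equality. The theorem also shows that a linear $n^{1/4}$-matching-contractor has $O(n\log n)$ edges.

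\paragraph{Related Work.}
Konrad and Ros\'en \cite{KR} introduced load-balancing sparsifiers under the name \emph{semi-matching skeletons}. Assadi et al.\ \cite{ABLLW} proved that sparsifier size, contractor density, and one-way communication cost agree up to polylogarithmic factors. In the single-pass streaming model, \cite{HMT} give an $\Oish(n^{1/3})$-approximation in $\Oish(n)$ space. We do not improve that bound.

Our ordered contractors are modeled on the ordered Ruzsa--Szemer\'edi graphs of Behnezhad and Ghafari \cite{BG}. The use of a conditionally independent copy to prove entropy inequalities is due to Zhang and Yeung \cite{ZY}, and is now called the copy lemma \cite{DFZ}. G\"urp{\i}nar and Romashchenko \cite{GR} apply it directly to strengthen linear-programming bounds in secret sharing, and we use it in the same spirit. The proof of Theorem~\ref{thm:linear} uses a Harder--Narasimhan filtration \cite{HN}, in a form close to the one for filtered vector spaces in \cite{FW}.

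\paragraph{AI Disclosure.}
The results and text of this paper were produced by an AI system. No proof relies on a computer calculation.

\section{Technical Overview}

Section~\ref{sec:over-main} outlines the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:over-linear} outlines that of Theorem~\ref{thm:linear}.

\subsection{Load-Balancing Sparsifier Upper Bound}\label{sec:over-main}

Let $L(M)$ be the set of clients covered by a matching $M$, and let $N_F(Y)$ be the neighborhood of $Y$ in an edge set $F$.

\begin{definition}[Matching contractor \cite{ABLLW}]\label{def:mc}
An \emph{$\alpha$-matching-contractor} is a bipartite graph $G$ with a partition of its edges into matchings, such that every part $M$ satisfies $|N_{G-M}(L(M))|\le|M|/\alpha$.
\end{definition}

The proof of Theorem~\ref{thm:HMT} bounds the density of contractors and then applies the duality theorem of \cite{ABLLW}. Duality costs one logarithmic factor, and regularizing the contractor costs two more. We avoid both steps.

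\paragraph{Greedy Sparsification.}
Start from the empty subgraph $H$. As long as $G$ has a matching $M$ with $|N_H(L(M))|<|M|/\alpha$, add $M$ to $H$. When this stops, $H$ is a sparsifier by Hall's theorem. The added matchings satisfy a one-sided form of Definition~\ref{def:mc}.

\begin{definition}[Ordered contractor]
An \emph{ordered $\alpha$-contractor} is a sequence of matchings $M_1,\dots,M_t$ between clients and servers, not necessarily edge-disjoint, such that
\[
|N_{M_1\cup\dots\cup M_{u-1}}(L(M_u))|\le|M_u|/\alpha\qquad\text{for all }u\in[t].
\]
Its \emph{size} is $\sum_u|M_u|$.
\end{definition}

\paragraph{Entropy Profiles.}
Suppose for simplicity that every client is covered by exactly $d$ matchings, where $d$ is a large constant. Let $X$ be a random client, let $A_i$ be the $i$th matching that covers it, and let $B_i$ be its partner in that matching. The pair $(A_i,B_i)$ identifies $X$. For $i<j$, however, the pair $(B_i,A_j)$ takes only $O(n/\alpha)$ values, so it leaves about $\log\alpha$ bits of $X$ unknown.

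By Ramsey's theorem, we may suppose that the entropy left in $X$ after revealing $k$ servers and $l$ later matchings is essentially a function $f(k,l)$ of $k$ and $l$. Our goal is then to bound $f(1,1)/f(0,0)$.

The tools of \cite{HMT} have counterparts here. Their dispersion lemma corresponds to the inequality $f(0,2)\le f(0,1)-f(1,1)$, and their density increment corresponds to conditioning on one matching. The entropy formulation also has a symmetry that is hard to see in the graph: matchings and servers can exchange roles. With this symmetry, a few lines already give the exponent $7/22\approx0.3182$.

\paragraph{Resampling.}
The basic inequalities for $f$ cannot prove Theorem~\ref{thm:main} (see Remark~\ref{rem:barrier}). To go further, we draw a second client $X'$ that shares three servers with $X$. The matchings of $X'$ say as much about those servers as the matchings of $X$ do, but they say nothing else about $X$. Conditioning on them yields a new constraint on $f$.

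\subsection{Linear Matching Contractors}\label{sec:over-linear}

In a linear contractor, round $i$ is described by two subgroups $P_i,Q_i$ with trivial intersection. Contraction requires $P_i\cap Q_j$ to be large for $i\ne j$. If the subgroups are spanned by coordinates, a Plotkin-type count applies. A coordinate that lies in a $\lambda$-fraction of the $Q_j$ lies in at most a $(1-\lambda)$-fraction of the $P_i$, and $\lambda(1-\lambda)\le1/4$. General subgroups have no common coordinate system. We show that the layers of a greedily chosen chain of subgroups can take the place of the coordinates.

\section{Preliminaries}

Logarithms are base two, and all random variables take finitely many values.

\begin{definition}[One-way communication]\label{def:comm}
Alice and Bob know the vertices of $G$, which have $O(\log n)$-bit names, and each holds part of the edge set. Alice sends Bob a single message. Bob must then output an assignment for $G$. The cost of a protocol is the worst-case length of the message.
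\end{definition}

A set of clients is \emph{matchable} if it equals $L(M)$ for a matching $M$ of $G$. We use the following criterion from \cite{ABLLW}.

\begin{lemma}\label{lem:hall}
Let $\alpha$ be a positive integer and $H\subseteq G$. If $|N_H(Y)|\ge|Y|/\alpha$ for every matchable set $Y$, then $H$ is an $\alpha$-LBS of $G$.
\end{lemma}
\begin{proof}
Fix a nonempty $Y\subseteq C$ and an assignment of $Y$ in $G$ with maximum load $q=\opt(G[Y\cup S])$. Given $Z\subseteq Y$, choose one client of $Z$ at each server that $Z$ uses. This gives a matchable set of size at least $|Z|/q$, so $|N_H(Z)|\ge|Z|/(\alpha q)$. Now apply Hall's theorem with $\alpha q$ copies of each server.
\end{proof}

We write $\HH$ for Shannon entropy. When a random variable $X$ is fixed, we abbreviate
\[
h(V):=\HH(X\mid V)
\]
for any jointly distributed variable or tuple $V$. If $Y$ is a function of $X$, the chain rule gives
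\begin{equation}\label{eq:chain}
h(V)-h(V,Y)=\HH(Y\mid V).
\end{equation}
Since $\HH(Y\mid V,Y')\le\HH(Y\mid V)$, any two functions $Y,Y'$ of $X$ satisfy
\begin{equation}\label{eq:super}
h(V,Y)+h(V,Y')\le h(V)+h(V,Y,Y').
\end{equation}
Neither statement requires $V$ to be a function of $X$.

\section{Load-Balancing Sparsifier Upper Bound}

We will deduce Theorem~\ref{thm:main} from the following extremal bound.

\begin{theorem}[Ordered-contractor upper bound]\label{thm:ordered}
There is an absolute constant $d$ such that, whenever $\alpha>3d\,(3n)^{17/54}$, every ordered $\alpha$-contractor on $n$ clients has size less than $2dn$.
\end{theorem}

Most of the work concerns random variables and makes no reference to graphs.

\begin{definition}[System]
A \emph{$d$-round system} consists of a random variable $X$ and functions $A_1,B_1,\dots,A_d,B_d$ of $X$ such that $h(A_i,B_i)=0$ for every $i\in[d]$.
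\end{definition}

\begin{theorem}[Entropy bound]\label{thm:entropy}
There is an absolute constant $d\ge2$ such that every $d$-round system has indices $i<j$ with $h(B_i,A_j)\le\frac{17}{54}\HH(X)$.
\end{theorem}

For sets of rounds $I$ and $J$, let $B_I=(B_i)_{i\in I}$ and $A_J=(A_j)_{j\in J}$. We write $B_{12}$ for $B_{\{1,2\}}$, and so on. The notation $I<J$ means that every element of $I$ is smaller than every element of $J$. Either set may be empty.

\begin{definition}[Profile]
An inequality $\sum c_{I,J}\,h(B_I,A_J)\ge0$, where the sum is over $I,J\subseteq[11]$ with $I<J$, is \emph{valid} if it holds in every $11$-round system. A \emph{profile} is a nonnegative function $f(k,l)$, defined for integers $k,l\ge0$ with $k+l\le11$, such that $f(k,l)=f(l,k)$ and
\[
\sum c_{I,J}\,f(|I|,|J|)\ge0\qquad\text{for every valid inequality.}
\]
\end{definition}

\begin{lemma}[Profile Lemma]\label{lem:profile}
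Suppose that every profile with $f(0,0)=1$ has $f(1,1)<\gamma$. Then there is a $d\ge2$ such that every $d$-round system has indices $i<j$ with $h(B_i,A_j)\le\gamma\,\HH(X)$.
\end{lemma}

The proof is in Section~\ref{sec:profile}. From now on, fix a profile $f$. It has the following two properties wherever the terms are defined:
\begin{align}
f(k,l)&\ge f(k+1,l)+f(k,l+1), \tag{splitting}\\
f(k,l)+f(k,l+2)&\ge2f(k,l+1). \tag{convexity}
\end{align}
Both come from \eqref{eq:super} with $V=(B_I,A_J)$, where $|I|=k$ and $|J|=l$. For splitting, take $(Y,Y')=(B_i,A_i)$ with $I<\{i\}<J$, so that the last term of \eqref{eq:super} vanishes. For convexity, take $(Y,Y')=(A_j,A_{j'})$ for two rounds $j,j'$ that come after $I\cup J$.

We name the entries that we use most:
\[
a:=f(1,1),\qquad p_k:=f(k,0),\qquad b_k:=f(k,k-1)=f(k-1,k).
\]

\subsection{Warm-up \#1}

Splitting at $(0,0)$, splitting at $(1,0)$, and convexity at $(1,0)$ give, respectively,
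\begin{equation}\label{eq:basic}
p_0\ge2p_1,\qquad p_2\le p_1-a,\qquad b_2\ge2a-p_1.
\end{equation}
Splitting also gives $b_2\le p_2$. Hence $2a-p_1\le p_1-a$, and so $3a\le2p_1\le p_0$. This is the exponent $1/3$ of \cite{KR}.

\subsection{Warm-up \#2}

The wasteful step above is $b_2\le p_2$. We improve it by looking further along each row of $f$.

\begin{claim}\label{clm:rows}
For $1\le k\le5$ and $0\le l\le k-1$,
\begin{equation}\label{eq:row}
2f(k,l)\ge(k+1-l)\,b_k-(k-1-l)\,b_{k+1}.
\end{equation}
Moreover, $3p_k\ge(k+2)\,b_k$.
\end{claim}
\begin{proof}
The sequence $l\mapsto f(k,l)$ is convex. It equals $b_k$ at $l=k-1$ and $b_{k+1}$ at $l=k+1$. For $l\le k-1$ it therefore lies on or above the line through these two points, which is \eqref{eq:row}.

Convexity and splitting give $b_k+b_{k+1}\ge2f(k,k)\ge4b_{k+1}$, so $b_{k+1}\le b_k/3$. Substituting this into \eqref{eq:row} with $l=0$ gives $2p_k\ge\frac{2k+4}{3}\,b_k$.
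\end{proof}

For $k=2$ the claim says that $3p_2\ge4b_2$. By \eqref{eq:basic}, we get $3(p_1-a)\ge4(2a-p_1)$, and so
\[
a\le\tfrac7{11}\,p_1\le\tfrac7{22}\,p_0.
\]
The exponent $7/22$ is already smaller than $15/46$.

\begin{remark}\label{rem:barrier}
Splitting and convexity alone cannot reach $17/54$. Consider the symmetric array
\[
\bigl(f(k,l)\bigr)_{0\le k,l\le3}=
\begin{pmatrix}76&38&14&4\\38&24&10&3\\14&10&6&2\\4&3&2&1\end{pmatrix},
\]
extended by zeros. It has both properties, and its ratio $f(1,1)/f(0,0)$ is $6/19>17/54$. The next lemma excludes it, since the two sides of \eqref{eq:resample} would be $376$ and $373$.
\end{remark}

\subsection{A Resampling Argument}

\begin{lemma}[Resampling Lemma]\label{lem:resample}
Every profile satisfies
\begin{equation}\label{eq:resample}
15a+4p_3\le9p_1+2b_2+3f(3,1)+b_3.
\end{equation}
\end{lemma}

We first derive the bound that we need from this lemma.

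\begin{claim}\label{clm:final}
Every profile satisfies $a\le\frac{232}{737}\,p_0$.
\end{claim}
\begin{proof}
We work through the rows of $f$ in decreasing order.

\emph{Rows 5 and 4.} Claim~\ref{clm:rows} gives $p_5\ge2b_5$. For $k=4$, inequality \eqref{eq:row} gives $2p_4\ge5b_4-3b_5$ and $f(4,1)\ge2b_4-b_5$. By splitting, $p_4\ge f(4,1)+p_5\ge2b_4+b_5$. Therefore
\begin{equation}\label{eq:row4}
5p_4\ge(5b_4-3b_5)+3(2b_4+b_5)=11b_4.
\end{equation}

\emph{Row 3.} Let $\delta_1:=p_3-f(3,1)$ and $\delta_2:=f(3,1)-b_3$ be the first two decrements in this row. Splitting gives $\delta_1\ge p_4$. Convexity gives $\delta_1\ge\delta_2\ge(b_3-b_4)/2$. Together with \eqref{eq:row4}, these yield
\[
27(4\delta_1+\delta_2)\ge25\delta_1+110\delta_2\ge55b_4+55(b_3-b_4)=55b_3.
\]
Inequality \eqref{eq:resample} says exactly that $4\delta_1+\delta_2\le9p_1+2b_2-15a$. Hence
\begin{equation}\label{eq:row3}
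55b_3\le243p_1+54b_2-405a.
\end{equation}

\emph{Rows 2, 1, and 0.} By \eqref{eq:row} and \eqref{eq:basic}, we have $b_3\ge3b_2-2p_2\ge3b_2+2a-2p_1$. We substitute this into \eqref{eq:row3} and then use $b_2\ge2a-p_1$:
\[
353p_1\ge515a+111b_2\ge737a-111p_1.
\]
Thus $737a\le464p_1\le232p_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We have $232\cdot54=12528<12529=17\cdot737$, so $232/737<17/54$. By Claim~\ref{clm:final}, Lemma~\ref{lem:profile} applies with $\gamma=17/54$.
\end{proof}

\subsubsection{Proof of the Resampling Lemma}

Fix any $11$-round system. Only its first six rounds play a role. Draw $X'$ so that, given $B_{123}$, it is independent of $X$ and has the same conditional distribution as $X$. For $j\in\{4,5,6\}$, let $W_j$ be the value of the function $A_j$ at $X'$. The notation $h(\cdot)$ continues to refer to the entropy of $X$. We use three facts.

\begin{enumerate}
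\item[(F1)] The tuples $(B_{123},W_{456})$ and $(B_{123},A_{456})$ have the same distribution.

This is immediate from the choice of $X'$.

\item[(F2)] For $J\subseteq\{4,5,6\}$, let $\Delta_J:=h(B_{123})-h(B_{123},A_J)$. Then every function $Y$ of $X$ satisfies
\[
h(Y,W_J)=h(Y)-\HH(W_J\mid Y)+\Delta_J.
\]
Indeed, $h(Y)-h(Y,W_J)$ is the mutual information of $X$ and $W_J$ given $Y$, which equals $\HH(W_J\mid Y)-\HH(W_J\mid X)$. Conditional independence gives $\HH(W_J\mid X)=\HH(W_J\mid B_{123})$. This is $\Delta_J$ by (F1) and \eqref{eq:chain}.

\item[(F3)] Every $V$ satisfies $h(V,A_3)\le\HH(B_3\mid V)$.

Indeed, $(A_3,B_3)$ determines $X$, so $h(V,A_3)=\HH(B_3\mid V,A_3)$ by \eqref{eq:chain}.
\end{enumerate}

For each $j\in\{4,5,6\}$, inequality \eqref{eq:super} with $V=(A_3,W_j)$ reads
\begin{equation}\label{eq:key}
h(B_1,A_3,W_j)+h(B_2,A_3,W_j)\le h(A_3,W_j)+h(B_{12},A_3,W_j).
\end{equation}
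We bound each term by quantities that do not involve $X'$.

\paragraph{The terms on the left.}
Let $i\in\{1,2\}$. By (F1) and \eqref{eq:chain},
\[
\HH(W_j\mid B_i,A_3)\le\HH(W_j\mid B_i)=\HH(A_j\mid B_i)=h(B_i)-h(B_i,A_j).
\]
So (F2) with $Y=(B_i,A_3)$ gives
\begin{equation}\label{eq:t1}
h(B_i,A_3,W_j)\ge h(B_i,A_3)+h(B_i,A_j)-h(B_i)+\Delta_j.
\end{equation}

\paragraph{The first term on the right.}
By (F3), (F1), and \eqref{eq:chain},
\begin{equation}\label{eq:t2}
h(A_3,W_j)\le\HH(B_3\mid W_j)=\HH(B_3\mid A_j)=h(A_j)-h(B_3,A_j).
\end{equation}

\paragraph{The second term on the right.}
Here we treat the three values of $j$ together. Let $Y=(B_{12},A_3)$. Arguing as for \eqref{eq:t2},
\[
h(Y,W_{456})\le\HH(B_3\mid B_{12},W_{456})=h(B_{12},A_{456})-h(B_{123},A_{456}).
\]
Subadditivity of entropy and (F2) now give
\begin{align*}
\sum_{j=4}^6\HH(W_j\mid Y)\ge\HH(W_{456}\mid Y)
&=h(Y)+\Delta_{456}-h(Y,W_{456})\\
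&\ge h(Y)+h(B_{123})-h(B_{12},A_{456}).
\end{align*}
Applying (F2) to each $W_j$ separately, we conclude that
\begin{equation}\label{eq:t3}
\sum_{j=4}^6h(Y,W_j)\le2h(Y)-h(B_{123})+h(B_{12},A_{456})+\sum_{j=4}^6\Delta_j.
\end{equation}

\paragraph{Combining the bounds.}
Sum \eqref{eq:key} over $j$ and insert \eqref{eq:t1}, \eqref{eq:t2}, and \eqref{eq:t3}. Each $\Delta_j$ occurs twice on the left and once on the right. Expanding the remaining copy and rearranging gives
\begin{align*}
&\sum_{j=4}^6\Bigl(h(B_3,A_j)+\sum_{i=1}^2\bigl(h(B_i,A_3)+h(B_i,A_j)\bigr)\Bigr)+4h(B_{123})\\
&\quad\le3h(B_1)+3h(B_2)+\sum_{j=4}^6\bigl(h(A_j)+h(B_{123},A_j)\bigr)+2h(B_{12},A_3)+h(B_{12},A_{456}).
\end{align*}
Every term has the form $h(B_I,A_J)$ with $I<J$, so this is a valid inequality. For a profile it becomes
\[
15f(1,1)+4f(3,0)\le6f(1,0)+3f(0,1)+3f(3,1)+2f(2,1)+f(2,3).
\]
By the symmetry of $f$, this is \eqref{eq:resample}. \qed

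\subsection{Completing the Upper Bound}

We now return to graphs. As in the normalization step of \cite{HMT}, we split clients of high degree into several copies. No other regularization is needed.

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Let $d$ be the constant of Theorem~\ref{thm:entropy}. Suppose that some ordered $\alpha$-contractor on $n$ clients has size at least $2dn$. Let $M_1,\dots,M_t$ be its shortest prefix of size $m\ge2dn$. A matching has at most $n$ edges, so $m\le3dn$.

For each client $c$, list the indices $u$ with $c\in L(M_u)$ in increasing order. Cut the list into consecutive blocks of length $d$, and discard the fewer than $d$ indices left over. Let $\Omega$ be the set of pairs consisting of a client and one of its blocks. Then
\[
n\le\frac{m-dn}{d}\le|\Omega|\le\frac md\le3n.
\]
Choose $X$ uniformly from $\Omega$. For $i\in[d]$, let $A_i$ be the $i$th index in the block of $X$, and let $B_i$ be the server that $M_{A_i}$ matches to the client of $X$.

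The pair $(A_i,B_i)$ determines the client, because $M_{A_i}$ is a matching. It then determines the block, because an index lies in at most one block of each client. So these variables form a $d$-round system.

Let $i<j$. If $A_j=u$, then the client lies in $L(M_u)$ and $A_i<u$. Hence $B_i$ belongs to $N_{M_1\cup\dots\cup M_{u-1}}(L(M_u))$. It follows that $(B_i,A_j)$ takes at most $\sum_u|M_u|/\alpha\le3dn/\alpha$ values, and
\[
h(B_i,A_j)=\log|\Omega|-\HH(B_i,A_j)\ge\log n-\log\frac{3dn}{\alpha}=\log\frac{\alpha}{3d}.
\]
This holds for all $i<j$, so Theorem~\ref{thm:entropy} gives $\log\frac{\alpha}{3d}\le\frac{17}{54}\log(3n)$. That is, $\alpha\le3d\,(3n)^{17/54}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha:=\lfloor3d\,(3n)^{17/54}\rfloor+1$, and start with an edgeless subgraph $H$. While $G$ has a matching $M$ with $|N_H(L(M))|<|M|/\alpha$, add the edges of $M$ to $H$.

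The matchings chosen up to any point are nonempty and form an ordered $\alpha$-contractor. By Theorem~\ref{thm:ordered}, their total size is less than $2dn$. So the procedure stops, and $H$ has fewer than $2dn$ edges. The stopping condition is the hypothesis of Lemma~\ref{lem:hall}, so $H$ is an $\alpha$-LBS.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comm}]
We use the protocol of \cite{KR}. Alice ignores the clients at which she has no edges, and sends the sparsifier of Theorem~\ref{thm:main} for her graph. This takes $O(n\log n)$ bits. Bob returns an optimal assignment in the union of the sparsifier and his own edges.

Consider an optimal assignment of $G$, with maximum load $q$. The clients that it assigns along Alice's edges can be assigned within the sparsifier with load at most $\alpha q$. The other clients can keep their edges, all of which Bob holds. Bob's maximum load is therefore at most $(\alpha+1)q$.
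\end{proof}

\subsection{Proof of the Profile Lemma}\label{sec:profile}

We use Ramsey's theorem in the following form. For every number of colors there is a $d$ such that every coloring of the $11$-element subsets of $[d]$ is constant on the $11$-element subsets of some $22$-element set.

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Suppose the conclusion fails. Then for every $d\ge2$ there is a $d$-round system with $h(B_i,A_j)>\gamma\,\HH(X)$ for all $i<j$. Such a system has $\HH(X)>0$.

Fix a positive integer $m$, and take such a system with $d$ large in terms of $m$. Color each $11$-element set $T\subseteq[d]$ by the list of integers
\[
\bigl\lfloor m\cdot h(B_I,A_J)/\HH(X)\bigr\rfloor\qquad(k,l\ge0,\ k+l\le11),
\]
where $I$ consists of the first $k$ elements of $T$ and $J$ consists of the next $l$. The number of colors is bounded in terms of $m$ alone, so there is a monochromatic set of $22$ rounds.

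Let $T_0$ consist of the first $11$ of these rounds. If $I<J$ are subsets of $T_0$, then $I\cup J$ can be extended to an $11$-element set by appending some of the last $11$ rounds. Hence there are numbers $f_m(k,l)\in[0,1]$ such that
\[
\left|\frac{h(B_I,A_J)}{\HH(X)}-f_m(|I|,|J|)\right|\le\frac1m\qquad\text{for all subsets $I<J$ of $T_0$.}
\]
Keep only the rounds in $T_0$, and renumber them $1,\dots,11$ in order. Along a subsequence of values of $m$, the functions $f_m$ converge to a nonnegative function $f^*$. It has $f^*(0,0)=1$ and $f^*(1,1)\ge\gamma$, and it satisfies every valid inequality.

It remains to make $f^*$ symmetric. From an $11$-round system we obtain another by setting $A_i':=B_{12-i}$ and $B_i':=A_{12-i}$. Write $\bar I=\{12-i:i\in I\}$. If $I<J$, then $\bar J<\bar I$ and $h(B'_I,A'_J)=h(B_{\bar J},A_{\bar I})$. Applying this to the systems above shows that $(k,l)\mapsto f^*(l,k)$ also satisfies every valid inequality. Therefore
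\[
f(k,l):=\tfrac12\bigl(f^*(k,l)+f^*(l,k)\bigr)
\]
is a profile with $f(0,0)=1$ and $f(1,1)\ge\gamma$. This contradicts the hypothesis.
\end{proof}

\section{Linear Matching Contractors}

This section proves Theorem~\ref{thm:linear}. We start by defining the class of graphs that it covers.

\begin{definition}[Linear contractor]\label{def:linear}
Let the clients form a finite abelian group $\Gamma$ of order $n$. For each round $i\in[t]$, let $P_i,Q_i\le\Gamma$ be subgroups with $P_i\cap Q_i=\{0\}$. Round $i$ has its own server for each coset of $Q_i$, and it joins every client to the coset that contains it. The round-$i$ edges at any one coset of $P_i$ form a matching. If these matchings satisfy Definition~\ref{def:mc}, the graph is a \emph{linear $\alpha$-matching-contractor}.
\end{definition}

In \cite{ABLLW}, the subgroups are kernels of complementary coordinate projections. In \cite{HMT}, they are the kernels of the maps $(x,y)\mapsto y\pm\sigma_ix$, where the sign vector $\sigma_i$ acts coordinatewise.

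\begin{lemma}[Average intersection]\label{lem:HN}
If $P_i\cap Q_i=\{0\}$ for all $i\in[t]$, then
\[
\frac1{t^2}\sum_{i,j\in[t]}\log|P_i\cap Q_j|\le\frac14\log n.
\]
\end{lemma}
\begin{proof}
For a subgroup $U$, let $\ell(U):=\log|U|$ and $g(U):=\frac1t\sum_j\ell(U\cap Q_j)$. Any two subgroups satisfy
\begin{equation}\label{eq:modular}
\ell(U+V)+\ell(U\cap V)=\ell(U)+\ell(V),\qquad g(U+V)+g(U\cap V)\ge g(U)+g(V).
\end{equation}
The second relation follows from the first, because $(U+V)\cap Q_j\supseteq(U\cap Q_j)+(V\cap Q_j)$.

Build a chain $\{0\}=U_0\subsetneq\dots\subsetneq U_m=\Gamma$ as follows. Given $U_{r-1}\ne\Gamma$, choose a subgroup $U_r\supsetneq U_{r-1}$ that maximizes the slope
\[
\lambda_r:=\frac{g(U_r)-g(U_{r-1})}{\ell(U_r)-\ell(U_{r-1})}\ge0.
\]
The slope from $U_{r-1}$ to $U_{r+1}$ is a weighted average of $\lambda_r$ and $\lambda_{r+1}$, and it is at most $\lambda_r$. Hence $\lambda_1\ge\dots\ge\lambda_m\ge\lambda_{m+1}:=0$.

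Let $P$ be any subgroup, and put $V=P\cap U_r$. By \eqref{eq:modular} and the maximality of $\lambda_r$,
\begin{align*}
g(P\cap U_r)-g(P\cap U_{r-1})&\le g(V+U_{r-1})-g(U_{r-1})\\
&\le\lambda_r\bigl(\ell(V+U_{r-1})-\ell(U_{r-1})\bigr)
=\lambda_r\bigl(\ell(P\cap U_r)-\ell(P\cap U_{r-1})\bigr).
\end{align*}
Summing over $r$ and regrouping the terms gives
\[
g(P)\le\sum_{r=1}^m(\lambda_r-\lambda_{r+1})\,\ell(P\cap U_r).
\]
Since $P_i\cap Q_i=\{0\}$, we have $\ell(P_i\cap U_r)\le\ell(U_r)-\ell(Q_i\cap U_r)$. The coefficients $\lambda_r-\lambda_{r+1}$ are nonnegative, so averaging over $P=P_1,\dots,P_t$ yields
\[
\frac1t\sum_{i=1}^tg(P_i)\le\sum_{r=1}^m(\lambda_r-\lambda_{r+1})\bigl(\ell(U_r)-g(U_r)\bigr)
=\sum_{r=1}^m\lambda_r(1-\lambda_r)\bigl(\ell(U_r)-\ell(U_{r-1})\bigr).
\]
The left side is the average in the statement. The right side is at most $\frac14\ell(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
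A matching of round $i$ has $|P_i|$ edges, and its clients have $|P_i|/|P_i\cap Q_j|$ neighbors in round $j$. Definition~\ref{def:mc} therefore requires $\sum_{j\ne i}|P_i\cap Q_j|^{-1}\le1/\alpha$ for every $i$. Average over $i$, and then apply the AM--GM inequality and Lemma~\ref{lem:HN}:
\[
\frac1{\alpha(t-1)}\ge\frac1{t(t-1)}\sum_{i\ne j}\frac1{|P_i\cap Q_j|}
\ge\Bigl(\prod_{i\ne j}|P_i\cap Q_j|\Bigr)^{-\frac1{t(t-1)}}\ge n^{-\frac{t}{4(t-1)}}.
\]
Since $\frac t{4(t-1)}=\frac14+\frac1{4(t-1)}$, this is the stated bound.
\end{proof}

In particular, $\alpha\ge n^{1/4}$ forces $(t-1)^{4(t-1)}\le n$. Such a contractor therefore has $tn=O(n\log n)$ edges.

\end{document}
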